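\documentclass[prl,aps,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\NG}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\tr}{\mathrm{Tr}\,}
\newcommand{\di}{\mathrm{d}}
\newcommand{\g}{g_\mathrm{1D}}
\newcommand{\n}{n_\mathrm{1D}}

\begin{document}

\title{Emergence of Gaussian correlations from the exact thermal state
of an interacting quantum field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf
Switching off the interactions in a many-body system can turn non-Gaussian
correlations into Gaussian ones. This has been observed in tunnel-coupled
superfluids and attributed to Gaussian density fluctuations rotating into the
measured phase~\cite{Schweigler,Gluza}. The explanation treats the initial state
as a classical field, whereas in an interacting quantum state the density need
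be neither Gaussian nor independent of the phase. Here we prove the mechanism
for the exact quantum thermal state, at any interaction strength and in any
dimension. The joint distribution of the field values measured after the quench
is the contribution of the initial phase convolved with a Gaussian, up to an
explicit relative entropy of fourth order in $\hbar$. The bound does not grow
with the system size and does not require the modes to be highly occupied. Its
order is optimal, and its constant is optimal to within a factor
$\mathrm{e}^2$. From it we obtain a decay law for the non-Gaussianity of the
full distribution. We also extend the mechanism from the measured phase to the
reduced quantum state of a subsystem.
}

\medskip

Two routes to Gaussian correlations under quadratic dynamics are known. In the
first, dispersion mixes many weakly correlated regions and a central limit
theorem applies~\cite{CDEO,CramerEisert,Murthy}. This route is closed for the
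linear spectrum of a Luttinger liquid~\cite{Sotiriadis}. The second was proposed
by Schweigler \emph{et al.}~\cite{Schweigler} to explain the decay and recurrence
of fourth- and sixth-order correlations in their experiment. Gluza \emph{et
al.}~\cite{Gluza} named it canonical transmutation. They stated its conditions,
namely that one canonical sector is Gaussian and dominates the other, and tested
them on data.

The theoretical support for these conditions has been the classical fields
approximation. In ref.~\cite{Schweigler} it is checked by comparing mode
occupations in a quadratic model, and it is expected, but not shown, to hold with
interactions. Wigner's expansion~\cite{Wigner} gives the leading quantum
correction as $\hbar\to0$ for a fixed system. Falk--Bruch
inequalities~\cite{FalkBruch,DLS} hold at finite $\hbar$ but concern second
moments. Fisher-information methods for the quantum central limit
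theorem~\cite{Beigi} compare a whole state with a Gaussian one. What is needed
here is a bound on one sector, relative to another that is far from Gaussian. We
are not aware of an earlier bound of this kind.

The relative phase $\varphi$ and density $\delta\rho$ of two coupled superfluids
are described by the sine-Gordon model~\cite{Gritsev}
\begin{equation}
H_\mathrm{SG}=\int\di z\Big[\g\,\delta\rho^2
+\frac{\hbar^2\n}{4m}(\partial_z\varphi)^2-2\hbar J\n\cos\varphi\Big],
\label{SG}
\end{equation}
with interaction strength $\g$, mean density $\n$, atomic mass $m$ and tunneling
rate $J\ge0$. On a lattice of any spacing, it is a special case of
\begin{equation}
H=\tfrac12|p|^2+U(q),\qquad U(q)=\tfrac12\,q\cdot Kq+V(q),\qquad
[q_x,p_y]=i\hbar\,\delta_{xy},
\label{H}
\end{equation}
where $q$ and $p$ have $N$ components and stand for the rescaled phase and
density. We allow any matrix $K>0$ and any smooth $V$ that is bounded below and
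has polynomially bounded derivatives. Brackets denote averages in the Gibbs state
$\varrho\propto\mathrm{e}^{-\beta H}$.

After the quench the system evolves under a quadratic Hamiltonian, and $n$
commuting linear combinations of the fields are recorded. In the Heisenberg
picture they form a vector
\begin{equation}
X=Aq+Bp,\qquad AB^\top=BA^\top ,
\label{X}
\end{equation}
with real $n\times N$ matrices $A$ and $B$. Suppose, for example, that $V$ is set
to zero and $Mq$ is measured at time $t$, where $M$ describes the imaging and the
subtraction of a reference phase. Then $A=M\cos\omega t$ and
$B=M\omega^{-1}\sin\omega t$, with $\omega=\sqrt K$.

Canonical transmutation asserts that $X$ is distributed like $Y+Z$. Here $Y$ is
the outcome of measuring $Aq$ in the initial state, and $Z$ is an independent
centered Gaussian vector. We take the covariance of $Z$ to be
\begin{equation}
\Xi=B\Theta B^\top,\qquad \Theta=f(\Omega^2),\qquad \Omega^2=\av{U''},\qquad
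f(s)=\frac{\hbar\sqrt s}{2}\coth\frac{\beta\hbar\sqrt s}{2},
\label{Theta}
\end{equation}
where $U''$ is the Hessian. For highly occupied modes $\Theta$ reduces to the
classical value $1/\beta$. The error is governed by the fluctuations of the
Hessian, through
\begin{equation}
\varepsilon=\frac{\beta^2\hbar^2\,\Gamma}{12},\qquad
\Gamma^2=\big\|\av{(U''-\Omega^2)^2}\big\| ,
\end{equation}
where $\|\cdot\|$ is the operator norm. We write $D$ for the relative entropy and
$\Omega_j^2$ for the eigenvalues of $\Omega^2$.

\emph{Result 1. For every Hamiltonian \eqref{H}, every temperature $1/\beta>0$
and every measurement \eqref{X},}
\begin{equation}
D(X\,\|\,Y+Z)\le\frac{\delta}{2},\qquad
\delta\le\varepsilon^2\min\{n,n_T\},\qquad
n_T=\sum_j\min\Big\{1,\frac{72}{(\beta\hbar\Omega_j)^3}\Big\}.
\label{main}
\end{equation}
The number $\delta$, defined in the Methods, measures how far the density sector
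is from an independent Gaussian. The effective number of thermal modes, $n_T$,
limits the error when the resolution is very fine.

For an on-site potential, $\Gamma^2$ is the largest variance of $V''$ at a single
site, and $K$ does not appear in it. In the sine-Gordon model
$V''=\omega_J^2\cos\varphi$, with the Josephson frequency
$\omega_J=(4\g\n J/\hbar)^{1/2}$. Hence
\begin{equation}
D(X\,\|\,Y+Z)\le\frac{n}{288}\,(\beta\hbar\omega_J)^4
\label{mainSG}
\end{equation}
at all times and for every system size. In a trap, $\omega_J$ is to be replaced by
its maximum. The criterion is therefore $\beta\hbar\omega_J\ll1$, even if some of
the measured modes are close to their ground state. No other choice of $\Theta$
improves the order $\hbar^4$, and the constant in \eqref{main} cannot be lowered by
more than a factor $\mathrm{e}^2$ (see supplementary information).

Ref.~\cite{Schweigler} quotes a typical temperature of $70$\,nK and a speed of
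sound $c=1.8$\,mm/s. Its strongest coupling has $c/\omega_J=2\,\mu$m. These values
give $\beta\hbar\omega_J\approx0.098$. For a profile of $n=25$ pixels, the bound
\eqref{mainSG} is about $8\times10^{-6}$. The largest sample in that work has 623
shots, for which the relative entropy adds up to at most $5.1\times10^{-3}$. By
Pinsker's inequality, no test on such a sample can tell the quantum dynamics of
the model from $Y+Z$ with a success probability above $53\%$, given equal priors.
This covers estimators of connected correlations of every order.

Let us now turn to the decay. We measure non-Gaussianity by the relative entropy
$\NG(X)$ of $X$ with respect to the closest Gaussian, which is the one with the
same mean and covariance (see ref.~\cite{Park} for its use with quadratures). Let
$\Sigma_Y$ be the covariance of $Y$. The share of the phase sector in the
fluctuations is the smallest number $w\in[0,1]$ with
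$\Sigma_Y\le w(\Sigma_Y+\Xi)$.

\emph{Result 2. Under the assumptions of Result 1,}
\begin{equation}
\sqrt{\NG(X)}\le\sqrt{w\,\NG(Y)}+\sqrt{\delta/2}.
\label{decay}
\end{equation}
Thus, up to the quantum correction, at most a fraction $w$ of the non-Gaussianity
carried by the initial phase survives.

For the quench from the quantum sine-Gordon state to $J=0$, we bound $w$ for every
initial coupling in the supplementary information. If $X(t)$ collects the phase
amplitudes of eigenmodes with frequencies $\omega_k$, the outcome is
\begin{equation}
\sqrt{\NG(X(t))}\le\max_k|\cos\omega_kt|\,\sqrt{\NG(X(0))}+\sqrt{\delta/2}.
\label{modes}
\end{equation}
For phase differences in an infinite homogeneous system,
$\limsup_{t\to\infty}w\le1/2$. After dephasing, the Gaussian sector therefore
supplies at least half of the variance of every such observable.

Result 1 also limits how much can decay. The total variation distances of $X$ and
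of $Y+Z$ from the set of Gaussians differ by at most $\sqrt\delta/2$. Any plateau
or recurrence of $Y+Z$ that exceeds this margin is present in the quantum
dynamics. This includes the partial recurrences at which $B$ does not vanish.

So far we have considered commuting observables. Now let $X=Aq+Bp$ consist of
$n/2$ canonical pairs, such as coarse-grained phases and densities in a window,
so that $[X_j,X_k]=i\hbar\sigma_{jk}$ with $\sigma$ the symplectic form. Let
$\varrho_X$ be the reduced state of this subsystem, and define $Y$, $Z$, $\delta$
and $w$ as before. The bound on $\delta$ in \eqref{main} still holds.

\emph{Result 3. If $\Xi\ge i\hbar\sigma$, the density of $Y+Z$ is the Wigner
function of a state $\tilde\varrho$, and there is a Gaussian state
$\varrho_\mathrm{G}$ such that}
\begin{equation}
\|\varrho_X-\tilde\varrho\|_1\le\pi\sqrt{\delta/2},\qquad
\|\varrho_X-\varrho_\mathrm{G}\|_1\le2\sqrt{w\,\NG(Y)}+\pi\sqrt{\delta/2}.
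\label{state}
\end{equation}
The hypothesis asks that the density sector supply twice the minimum uncertainty.
For the homogeneous sine-Gordon quench it holds at late times whenever the
retained modes have free thermal occupations above $3/2$. Canonical transmutation
then acts on all observables of the subsystem, which is the sense of convergence
used in the theory of spatial mixing~\cite{CramerEisert}.

It was conjectured in ref.~\cite{Schweigler} that the mechanism reaches beyond
one-dimensional scalar theories with an on-site potential. Our results confirm
this for all models \eqref{H} with small $\delta$, including those with several
field components, gradient interactions or disorder. The bounds in terms of
$\delta$ do not even need equilibrium, which enters only when $\delta$ is
estimated. A mixed state is essential, however. If $X$ and $Y+Z$ agree exactly
for all quadratures, the Wigner function is positive, and a pure state with this
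property is Gaussian~\cite{Hudson}.

The results assume a sudden quench and quadratic dynamics afterwards, so they do
not describe the damping of recurrences by phonon interactions. They take the
quantum distribution of the initial phase as an input, and they do not bound the
error of sampling that distribution classically.

In summary, canonical transmutation is a property of quantum thermal states that
holds without a classical limit or a weak-coupling expansion. Its accuracy is set
by the fluctuations of the curvature of the potential, compared with the
temperature. Experiments approaching $\beta\hbar\omega_J\sim1$ could look for the
correlations between phase and density that cause its failure.

\section{Methods}

\subsection{Details of the model}

For lattice spacing $a$ we have $[\delta\rho_x,\varphi_y]=i\delta_{xy}/a$. The
variables $q_x=\hbar\sqrt{a/2\g}\,\varphi_x$ and $p_x=-\sqrt{2a\g}\,\delta\rho_x$
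bring \eqref{SG} to the form \eqref{H}, with
\begin{equation}
V(q)=-\sum_x\gamma_x\cos(b_xq_x),\qquad \gamma_x\ge0,\qquad
\gamma_xb_x^2=\omega_J^2(x).
\label{cos}
\end{equation}
An arbitrarily small mass term in $K$ makes the Gibbs state normalizable. The bound
\eqref{mainSG} does not depend on its size.

Under our assumptions on $U$, the Wigner function $W$ of $\varrho$ is a Schwartz
function. By an observable we mean a symmetric operator that maps Schwartz space
continuously into itself. For these, all spectral sums below converge absolutely.
Write $O\circ O'=(OO'+O'O)/2$. If $O$ has Weyl symbol $O_W$, then
\begin{equation}
\av{O}=\int WO_W,\qquad \av{p_x\circ O}=\int Wp_xO_W,\qquad
\frac{\av{[q_x,O]}}{i\hbar}=\int W\,\partial_{p_x}O_W .
\label{weyl}
\end{equation}
A function $\psi$ of commuting quadratures $Aq+Bp$ has the symbol $\psi(Aq+Bp)$.
Test functions are real, smooth and bounded, with bounded derivatives.

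\subsection{Entropy bound from the defect of the density sector}

In this subsection $\Theta>0$ is arbitrary, and $\varrho$ is any state with a
Schwartz Wigner function. Suppose that a matrix $\Delta\ge0$ satisfies
\begin{equation}
\Big|\av{(u\cdot p)\circ O}-\frac{\av{[\Theta u\cdot q,O]}}{i\hbar}\Big|
\le(u\cdot\Delta u)^{1/2}\av{O^2}^{1/2}
\label{stein}
\end{equation}
for all $u\in\mathbb R^N$ and all observables $O$. For $\Delta=0$ this is Stein's
characterization of a Gaussian~\cite{Stein}, applied to $p$ at fixed $q$.

Take a singular value decomposition $B\Theta^{1/2}=\sum_ie_iv_i^\top$. The at most
$n$ vectors $v_i$ are orthonormal, and the nonzero singular values are absorbed
in the $e_i$. With $u_i=\Theta^{-1/2}v_i$ we have $B=\sum_ie_iu_i^\top$,
$B\Theta u_i=e_i$ and $\Xi=\sum_ie_ie_i^\top$. We define
\begin{equation}
\delta=\sum_iu_i\cdot\Delta u_i .
\label{delta}
\end{equation}
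Let $\partial_i=e_i\cdot\nabla$, $\mathcal L=\sum_i\partial_i^2$ and
$|\partial\psi|^2=\sum_i(\partial_i\psi)^2$. The operator
$\T_\tau=\mathrm{e}^{\tau\mathcal L/2}$ is convolution with the Gaussian of
covariance $\tau\Xi$.

We adapt the Brownian-bridge interpolation used for Gaussian entropy
inequalities~\cite{Lehec}. The reason it can be used for operators is that, by
\eqref{X}, the components of $X_s=Aq+sBp$ commute for every $s$. For a test
function $h$ and $0\le s\le1$, set
\begin{equation}
\ell_s=\log\T_{1-s}\mathrm{e}^h,\qquad \psi_s=\T_{s(1-s)}\ell_s,\qquad
\Phi(s)=\av{\psi_s(X_s)}.
\end{equation}
The heat equation gives
$\dot\ell_s=-\frac12\mathcal L\ell_s-\frac12|\partial\ell_s|^2$, where the dot is
$\di/\di s$. By Jensen's inequality,
\begin{equation}
\dot\psi_s=-s\mathcal L\psi_s-\tfrac12\T_{s(1-s)}|\partial\ell_s|^2
\le-s\mathcal L\psi_s-\tfrac12|\partial\psi_s|^2 .
\label{hj}
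\end{equation}
Put $O_i=(\partial_i\psi_s)(X_s)$. Equation \eqref{weyl} gives
$\dot\Phi=\av{\dot\psi_s(X_s)}+\sum_i\av{(u_i\cdot p)\circ O_i}$, as well as
$\av{[\Theta u_i\cdot q,O_i]}/i\hbar=s\av{(\partial_i^2\psi_s)(X_s)}$. Hence
\eqref{stein} and the Cauchy--Schwarz inequality yield
\begin{equation}
\sum_i\av{(u_i\cdot p)\circ O_i}
\le s\av{\mathcal L\psi_s}+\sqrt\delta\,\av{|\partial\psi_s|^2}^{1/2}
\le s\av{\mathcal L\psi_s}+\tfrac12\av{|\partial\psi_s|^2}+\frac\delta2 ,
\end{equation}
with all functions evaluated at $X_s$. Adding \eqref{hj} leaves
$\dot\Phi\le\delta/2$. Integration from $0$ to $1$ gives
\begin{equation}
\av{h(X)}\le\E\log(\T_1\mathrm{e}^h)(Y)+\frac\delta2 .
\label{star}
\end{equation}
By concavity, the first term on the right is at most $\log\E\,\mathrm{e}^{h(Y+Z)}$.
The Donsker--Varadhan formula
$D(\mu\|\nu)=\sup_h[\E_\mu h-\log\E_\nu\mathrm{e}^h]$ now proves
$D(X\|Y+Z)\le\delta/2$.

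\subsection{Calculation of the defect for thermal states}

Let $E_a$ be the energies, $\varrho_a$ the Gibbs weights and
$\omega_{ab}=(E_a-E_b)/\hbar$. Following Mori~\cite{Mori}, we complete the
observables to a real Hilbert space with the scalar product
\begin{equation}
(O,O')=\sum_{a,b}\mu_{ab}\,O_{ba}O'_{ab},\qquad
\mu_{ab}=\frac{\varrho_b-\varrho_a}{\hbar\omega_{ab}}>0 ,
\end{equation}
where $\mu_{ab}=\beta\varrho_a$ if $\omega_{ab}=0$. Let $S\ge0$ multiply matrix
elements by $\omega_{ab}^2$. From now on a dot denotes $\dot G=i[H,G]/\hbar$, so
that $SG=-\ddot G$. Inserting matrix elements, and using
$(\varrho_a+\varrho_b)/2=\mu_{ab}f(\omega_{ab}^2)$, gives
\begin{equation}
(\dot G,O)=\frac{\av{[G,O]}}{i\hbar},\qquad \av{O\circ O'}=(O,f(S)O').
\label{kms}
\end{equation}
For a function $G(q)$ we have $\dot G=\nabla G\circ p$. For two such functions,
the first identity becomes $(\dot G_1,\dot G_2)=\av{\nabla G_1\cdot\nabla G_2}$.

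Define the map $\sP u=u\cdot p$ from $\mathbb R^N$ into this space. Then $\sP u$ is
the time derivative of $u\cdot q$, and $S\sP u$ is that of $u\cdot\nabla U$. We
obtain the three sum rules
\begin{equation}
\sP^*\sP=1,\qquad \sP^*S\sP=\Omega^2,\qquad
\|(S\sP-\sP\Omega^2)u\|^2=\av{|(U''-\Omega^2)u|^2}\le\Gamma^2|u|^2 .
\label{sum}
\end{equation}
In particular $\Omega^2\ge0$. By \eqref{kms}, the left-hand side of \eqref{stein}
equals $|((f(S)\sP-\sP\Theta)u,O)|$, while $\av{O^2}=\|f(S)^{1/2}O\|^2$. Therefore
\eqref{stein} holds with $\Delta=\Theta^{1/2}R^*R\,\Theta^{1/2}$, where
\begin{equation}
R=f(S)^{-1/2}\big(f(S)\sP-\sP\Theta\big)\Theta^{-1/2},\qquad
\delta=\sum_i\|Rv_i\|^2 .
\label{R}
\end{equation}

Now take $\Theta=f(\Omega^2)$. With $\nu_l=2\pi l/\beta\hbar$, the partial
fraction expansion of $f$ is
\begin{equation}
f(s)=\frac1\beta\Big[1+2\sum_{l\ge1}\frac{s}{s+\nu_l^2}\Big].
\label{pf}
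\end{equation}
The resolvent identity then gives
\begin{equation}
f(S)\sP-\sP f(\Omega^2)=\frac2\beta\sum_{l\ge1}\frac{\nu_l^2}{S+\nu_l^2}\,
(S\sP-\sP\Omega^2)\,\frac{1}{\Omega^2+\nu_l^2}.
\end{equation}
Since $f\ge1/\beta$, the last sum rule implies
\begin{equation}
\|Rv\|\le\frac{2\Gamma}{\sqrt\beta}\sum_{l\ge1}
\big|(\Omega^2+\nu_l^2)^{-1}\Theta^{-1/2}v\big|
\le2\Gamma|v|\sum_{l\ge1}\nu_l^{-2}=\varepsilon|v| .
\label{Rbound}
\end{equation}
This proves $\delta\le n\varepsilon^2$.

For the other bound, let $v$ be a unit eigenvector of $\Omega^2$ with eigenvalue
$\Omega_j^2>0$. Put $x=\beta\hbar\Omega_j$ and $\theta=\beta f(\Omega_j^2)$. By
\eqref{pf}, the middle expression in \eqref{Rbound} equals
$\Gamma(\theta-1)/(\Omega_j^2\sqrt\theta)$. As $0\le\theta-1\le x/2$, its square is
at most $72\varepsilon^2/x^3$. Finally, $\delta$ is at most the squared
Hilbert--Schmidt norm of $R$. Evaluating that norm in the eigenbasis of $\Omega^2$
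gives $\delta\le n_T\varepsilon^2$ and completes the proof of Result 1.

\subsection{Details of the decay bound}

We may assume $\NG(Y)<\infty$ and $w>0$, since $w=0$ follows by a limit. Let
$Y_\mathrm{G}$ be Gaussian with the mean and covariance of $Y$, and let
$X_\mathrm{G}=Y_\mathrm{G}+Z$. The squared canonical correlations of this pair are
at most $w$. For such a pair, Nelson's hypercontractivity theorem~\cite{Nelson}
states that
\begin{equation}
\big\|\E[\psi(X_\mathrm{G})\,|\,Y_\mathrm{G}]\big\|_{\alpha'}
\le\|\psi(X_\mathrm{G})\|_\alpha
\qquad\text{for }\alpha>1,\quad \alpha'=1+(\alpha-1)/w .
\end{equation}
Take $\psi=\mathrm{e}^{h/\alpha}$. We apply \eqref{star} to $h/\alpha$, then the
Donsker--Varadhan inequality to $\alpha'\log\T_1\psi$, and then Nelson's theorem:
\begin{align}
\av{h(X)}&\le\alpha\,\E\log(\T_1\psi)(Y)+\frac{\alpha\delta}2
\le\frac{\alpha}{\alpha'}\Big[\NG(Y)
+\log\E\,(\T_1\psi)^{\alpha'}(Y_\mathrm{G})\Big]+\frac{\alpha\delta}2\notag\\
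&\le\frac{\alpha w}{\alpha-1}\NG(Y)+\log\E\,\mathrm{e}^{h(X_\mathrm{G})}
+\frac{\alpha\delta}2 .
\end{align}
The supremum over $h$ gives
$\NG(X)\le D(X\|X_\mathrm{G})\le\alpha w\NG(Y)/(\alpha-1)+\alpha\delta/2$. The
infimum over $\alpha>1$ is $(\sqrt{w\NG(Y)}+\sqrt{\delta/2})^2$, which proves
Result 2.

\clearpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}\textbf{\large Supplementary Information}\end{center}

\section{Results for the reduced quantum state}

We prove Result 3. The definition \eqref{delta} and the estimates of $\delta$ did
not use commutativity of the components of $X$. Now $AB^\top-BA^\top=\sigma$, so the
components of $X_s=Aq+sBp$ have commutators $i\hbar s\sigma$. Since
$\Xi/2\ge i\hbar\sigma/2$, there is a Gaussian state with covariance $\Xi/2$.
Displace it by the random vector $Y+Z'$, where $Z'$ is an independent centered
Gaussian of covariance $\Xi/2$. The resulting mixture is $\tilde\varrho$.

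Let $O$ be a Hermitian finite-rank operator of the subsystem with a Schwartz
symbol $O_W$ and $\|O\|\le1$. Such operators determine the trace norm of a
difference of states. Put $\psi_s=\T_{1-s^2}O_W$ and
$\Phi(s)=\int W\psi_s(Aq+sBp)$. Then $\Phi(1)=\tr\varrho_XO$ and
$\Phi(0)=\tr\tilde\varrho\,O$. Let $O_i$ be the operator with symbol
$(\partial_i\psi_s)(Aq+sBp)$. Equations \eqref{weyl} and \eqref{stein} give
\begin{equation}
\Big|\frac{\di\Phi}{\di s}\Big|
=\Big|\sum_i\Big(\av{(u_i\cdot p)\circ O_i}
-\frac{\av{[\Theta u_i\cdot q,O_i]}}{i\hbar}\Big)\Big|
\le\sqrt\delta\,\Big(\sum_i\av{O_i^2}\Big)^{1/2}.
\label{Sder}
\end{equation}

To bound the last factor, set $\tau=(1-s^2)/2$ and write
$\T_{1-s^2}=\T_\tau\T_\tau$. We use one factor to define the map
\begin{equation}
\Lambda_s(\mathrm{e}^{i\xi\cdot X})
=\mathrm{e}^{i\xi\cdot X_s}\,\mathrm{e}^{-\tau\xi\cdot\Xi\xi/2}.
\end{equation}
Such a map extends to a unital completely positive map if its noise covariance
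is at least $i/2$ times the change in the commutator form~\cite{HW}. Here the
condition reads $\tau\Xi\ge i\hbar(1-s)\sigma/2$, and it follows from
$\Xi\ge i\hbar\sigma$.

The other factor controls the derivative. Let $\eta_i$ be independent standard
Gaussians, and let $O^\eta$ be the unitary conjugate of $O$ with symbol
$O_W(\,\cdot+\sqrt\tau\sum_i\eta_ie_i)$. Gaussian integration by parts shows that
$O_i=\tau^{-1/2}\Lambda_s(c_i)$, with $c_i=\E[\eta_iO^\eta]$. Bessel's inequality
gives $\sum_ic_i^2\le\E(O^\eta)^2\le1$. The Kadison--Schwarz inequality
$\Lambda_s(c_i)^2\le\Lambda_s(c_i^2)$ then gives $\sum_iO_i^2\le1/\tau$. Integrating
\eqref{Sder}, we find
\begin{equation}
|\Phi(1)-\Phi(0)|\le\sqrt{2\delta}\int_0^1\frac{\di s}{\sqrt{1-s^2}}
=\pi\sqrt{\delta/2}.
\end{equation}

For the second bound in \eqref{state}, replace the displacement $Y+Z'$ by the
closest Gaussian. The mixture then becomes a Gaussian state $\varrho_\mathrm{G}$.
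The classical vector $Y+Z'$ obeys \eqref{star} with $\delta=0$ and noise covariance
$\Xi/2$, by Jensen's inequality. Moreover $\Sigma_Y\le2w(\Sigma_Y+\Xi/2)$. The proof
of Result 2 therefore gives $\NG(Y+Z')\le2w\NG(Y)$. By Pinsker's inequality,
$\|\tilde\varrho-\varrho_\mathrm{G}\|_1\le2\sqrt{w\NG(Y)}$, which completes the
proof.

\section{Additional discussion of the theoretical model}

The first three paragraphs concern the sine-Gordon potential \eqref{cos} in an
arbitrary trap, followed by evolution with $V=0$.

\paragraph{Dominance of the density sector.}
We start from Gaussian domination, a standard consequence of the Coulomb gas
expansion~\cite{FP}. Let $H_0$ be \eqref{H} with $V=0$, and let $y=K^{-1}u$.
Completing the square gives
\begin{equation}
\tr\mathrm{e}^{-\beta(H-u\cdot q)}
=\mathrm{e}^{\beta u\cdot K^{-1}u/2}\,\tr\mathrm{e}^{-\beta(H_0+V(q+y))}.
\end{equation}
Expand the last trace in the bounded operator $V$. Each term is a product of
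couplings $\gamma_x\ge0$, a positive Gaussian average of exponentials
$\mathrm{e}^{\pm ib_xq_x}$, and a phase depending on $y$. The trace is therefore
largest at $y=0$. With $\sQ u=u\cdot q$, the second derivative at $u=0$ gives
$\sQ^*\sQ\le K^{-1}$.

Next, for $\nu>0$,
\begin{equation}
(\Omega^2+\nu^2)^{-1}\le\sP^*(S+\nu^2)^{-1}\sP\le(K+\nu^2)^{-1}.
\label{sandwich}
\end{equation}
The lower bound follows from \eqref{sum} and the Cauchy--Schwarz inequality. For
the upper bound, split $u=u_1+u_2$ with $u_1=K(K+\nu^2)^{-1}u$. Apply
$|z_1+z_2|^2/(s+\nu^2)\le|z_1|^2/s+|z_2|^2/\nu^2$ to each nonzero-frequency matrix
element of $\sP u_1+\sP u_2$, and use $p_{ab}=i\omega_{ab}q_{ab}$. The quadratic
form is then at most
$u_1\cdot K^{-1}u_1+|u_2|^2/\nu^2=u\cdot(K+\nu^2)^{-1}u$.

Besides \eqref{pf}, we have the expansion
$1/f(s)=(8/\beta\hbar^2)\sum_{l\ge0}(s+\nu_{l+1/2}^2)^{-1}$. Inserting
\eqref{sandwich} term by term, and using
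$\sQ^*S(S+\nu^2)^{-1}\sQ=\sP^*(S+\nu^2)^{-1}\sP$, we obtain
\begin{equation}
C=\sQ^*f(S)\sQ\le C_0=K^{-1}f(K),\qquad
\Pi=\sP^*f(S)\sP\le f(\Omega^2),\qquad
F=\sP^*f(S)^{-1}\sP\le f(K)^{-1}.
\label{three}
\end{equation}
Here $C$ and $\Pi$ are the covariances of $q$ and $p$, and $F$ is the quantum Fisher
information for displacements of $p$ (compare ref.~\cite{Hauke}). Equation
\eqref{sandwich} also gives $\Omega^2\ge K$. By \eqref{pf}, $f$ is operator
monotone, so $\Theta\ge f(K)$.

For $X=Mq(t)$ it follows that $\Sigma_Y\le M\cos^2(\omega t)\,C_0M^\top$ and
$\Xi\ge M\sin^2(\omega t)\,C_0M^\top$. Hence $w\le w_0$ for any $w_0$ with
\begin{equation}
M\cos^2(\omega t)\,C_0M^\top\le w_0\,MC_0M^\top .
\end{equation}
For eigenmodes we can take $w_0=\max_k\cos^2\omega_kt$. In that case $Y$ is a
linear image of $X(0)$, so $\NG(Y)\le\NG(X(0))$, and \eqref{modes} follows.

For phase differences in a homogeneous system, take the infinite-volume limit
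first. The entries of these matrices become momentum integrals with an
integrable weight. By the Riemann--Lebesgue lemma, $\cos^2\omega t$ can be
replaced by $1/2$ as $t\to\infty$, so $w_0\to1/2$.

The same argument applies to a subsystem $X=(Mq(t),M'p(t))$ of phase differences
and densities. The matrix $Bf(K)B^\top\le\Xi$ tends to half the covariance of this
subsystem in the free thermal state. The hypothesis of Result 3 thus holds at
late times if all symplectic eigenvalues of that covariance exceed $2\hbar$, that
is, if the occupations exceed $3/2$.

\paragraph{Removing the cutoff.}
In the continuum limit the bare coupling is renormalized, and $\Gamma$ may
diverge. There is a second estimate that involves only
$\bar\omega^2=\max_x\omega_J^2(x)\av{\cos\varphi_x}$. Choose $\Theta=f(K)$, the
density covariance of the free thermal state. We have $\Omega^2\le K+\bar\omega^2$,
so \eqref{R} and \eqref{three} give
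\begin{equation}
R^*R=\Theta^{-1/2}\Pi\,\Theta^{-1/2}-2+\Theta^{1/2}F\,\Theta^{1/2}
\le f(K)^{-1}f(K+\bar\omega^2)-1 .
\end{equation}
Now $f'\le\beta\hbar^2/12$, $f\ge1/\beta$, and $f(s)/\sqrt s$ is decreasing. With
$\omega_k^2$ the eigenvalues of $K$, it follows that
\begin{equation}
\delta\le\frac{n(\beta\hbar\bar\omega)^2}{12}\qquad\text{and}\qquad
\delta\le\sum_k\min\Big\{\frac{(\beta\hbar\bar\omega)^2}{12},
\frac{\bar\omega^2}{2\omega_k^2}\Big\}.
\end{equation}
Results 1--3 hold for this $\Theta$ with these estimates of $\delta$. In one
dimension the sum stays finite as $a\to0$ at fixed $\bar\omega$ and system length.
The product $J\av{\cos\varphi}$ is unchanged by multiplicative renormalization.
Relative entropy is lower semicontinuous under weak convergence, so
$D(X\|Y+Z)\le\delta/2$ passes to any continuum limit in which $\bar\omega$ stays
bounded.

\paragraph{Gaussianity from second moments.}
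The decay can also be certified without knowing $\NG(Y)$. Let the components of
$X$ commute, let $\Sigma$ be their exact covariance, and suppose that
$\Xi_0=Bf(K)B^\top$ is invertible. For a test function $\psi$, \eqref{kms} gives
\begin{equation}
|\av{By\cdot\nabla\psi(X)}|=|(\sP y,\psi(X))|
\le(y\cdot Fy)^{1/2}\av{\psi(X)^2}^{1/2}.
\end{equation}
Choose $y=f(K)B^\top\Xi_0^{-1}e$ with $e\in\mathbb R^n$, and use \eqref{three}. This
shows that the classical Fisher matrix of $X$ obeys $I\le\Xi_0^{-1}$. Stam's
inequality~\cite{Stam}, in the form $\NG(X)\le\frac12\log\det(\Sigma I)$, yields
\begin{equation}
\NG(X)\le\tfrac12\log\det(\Sigma\,\Xi_0^{-1}).
\end{equation}
This holds at every temperature and needs no correction term.

\paragraph{Optimality of the quantum correction.}
Let $N=1$ and $U=\kappa q^2/2+V$, with $\kappa>0$ and $V$ a non-constant test
function. We need Wigner's expansion~\cite{Wigner} with a controlled remainder.
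Put $\chi(\lambda,\eta)=\av{\mathrm{e}^{i(\lambda q+\eta p)}}$. By the Feynman--Kac
formula,
\begin{equation}
\chi(\lambda,\eta)\propto\mathrm{e}^{-\eta^2/2\beta}\int\di x\,
\mathrm{e}^{i\lambda x}\,\E\exp\Big[-\beta\int_0^1U(x+\hbar y_\tau)\,\di\tau\Big],
\qquad y_\tau=\eta(\tau-\tfrac12)+\sqrt\beta\,\mathsf b_\tau ,
\end{equation}
where $\mathsf b$ is a standard Brownian bridge. Expand the last exponential to
second order in $\hbar$. Its third derivative is bounded by a polynomial in $|x|$
and $\sup|y|$, times $\exp[-\beta\kappa(x+\hbar\int y)^2/2]$, so the integrated
remainder is $O(\hbar^3)$. The integral $\int y$ does not depend on $\eta$, and
$\E\int y^2=\eta^2/12+\beta/6$. Therefore
\begin{equation}
\chi(\lambda,\eta)=\mathrm{e}^{-\eta^2/2\beta}\Big[\chi(\lambda,0)
-\frac{\beta\hbar^2\eta^2}{24}\av{U''\mathrm{e}^{i\lambda q}}_\mathrm{cl}
+O(\hbar^3)\Big],
\label{WK}
\end{equation}
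where the subscript denotes the classical Gibbs average.

Take $X=q+\zeta p$ with $\zeta\ne0$, and allow any choice of $\Theta(\hbar)$. Suppose
that $D(X\|Y+Z)=o(\hbar^4)$ along a sequence $\hbar\to0$. By Pinsker's inequality,
$\chi(\lambda,\lambda\zeta)$ and
$\chi(\lambda,0)\mathrm{e}^{-\lambda^2\zeta^2\Theta/2}$ then differ by $o(\hbar^2)$
for each $\lambda$. One small nonzero $\lambda$ forces
$\Theta=1/\beta+\theta\beta\hbar^2/12+o(\hbar^2)$ for some constant $\theta$. Then
\eqref{WK} gives $\av{(U''-\theta)\mathrm{e}^{i\lambda q}}_\mathrm{cl}=0$ for all
$\lambda$. So $U''$ is constant, which is a contradiction. The order $\hbar^4$ is
thus optimal for every such potential.

For the constant, take $V=-\gamma\cos q$, $\zeta^2=2\beta$ and $\Theta=f(\Omega^2)$.
Let $v$ and $v'$ be the limits, as $\hbar\to0$, of the variances of $\cos q$ and
$\cos(Y+Z)$. Then $\Gamma^2\to\gamma^2v$, and \eqref{WK} gives
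\begin{equation}
\av{\cos X}-\E\cos(Y+Z)=-\mathrm{e}^{-1}\varepsilon\sqrt v+o(\hbar^2).
\end{equation}
In the Donsker--Varadhan formula choose
$h=-\varepsilon\sqrt v\,(\mathrm{e}v')^{-1}\cos(\cdot)$. This yields
\begin{equation}
\liminf_{\hbar\to0}\frac{D(X\|Y+Z)}{\varepsilon^2/2}\ge\frac{v}{\mathrm{e}^2v'}.
\end{equation}
Both $v$ and $v'$ tend to $1/2$ as $\gamma,\kappa\to0$. Taking $n$ independent copies
multiplies $D$ by $n$ and leaves $\varepsilon$ unchanged. For every $n$, the bound
$n\varepsilon^2/2$ is therefore optimal to within a factor $\mathrm{e}^2$.

\end{document}
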